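# Near-Optimal Running Times for Signaling in Posted Price Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a posted price auction with $n$ buyers whose valuations depend on one of $d$ states of nature. The seller chooses what to disclose about the state and which prices to post. Castiglioni, Romano, Marchesi and Gatti (2022) approximated the optimal revenue within an additive $\epsilon$ in time $d^{O(\epsilon^{-2}\log(1/\epsilon))}\mathrm{poly}(n)$, and they excluded an FPTAS. We improve both results. For private signaling, we give an algorithm with running time $d^{O(\epsilon^{-2})}\mathrm{poly}(n)$. We obtain the same exponent for public signaling with any fixed number of buyers. No scheme restricted to posteriors supported on $O(\epsilon^{-2})$ states achieves this accuracy, so we use a maximum-entropy search combined with random discounts. Under the randomized Satisfiability Hypothesis, the exponent cannot be lowered to $\epsilon^{-2+\gamma}$ for any $\gamma>0$, even with one buyer. Thus the best exponent is $\epsilon^{-2+o(1)}$ in both settings. Finally, removing the logarithm for public signaling with many buyers would solve gap 3-SAT with $N$ clauses in time $2^{O(N/\log N)}$.

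## 1 Introduction

In a *posted price auction*, a seller with one item meets buyers one at a time and names a price to each, until someone accepts. Often the seller knows something about the item, such as its condition, that affects what the buyers are willing to pay. She can then commit to a policy for disclosing this information, as in *Bayesian persuasion* (Kamenica and Gentzkow 2011).

Castiglioni et al. (2022) introduced the problem of optimizing disclosure and prices together. They gave additive PTASs for *public* signals, which all buyers see, and for *private* ones. With $d$ states and error $\epsilon$, both algorithms enumerate $d^{O(\epsilon^{-2}\log(1/\epsilon))}$ posteriors. They also proved that there is no FPTAS unless $\mathsf P=\mathsf{NP}$. We ask what the right exponent of $d$ is.

**Original Contributions.** Our main result is an algorithm for private signaling with running time $d^{O(\epsilon^{-2})}\mathrm{poly}(n)$ (Theorem 5). The same technique handles public signaling in time $d^{O(n^2\epsilon^{-2})}$ (Theorem 3). A sharper analysis of the earlier algorithms could not give these bounds, because their sparse posteriors need the logarithm even with one buyer (Proposition 1).

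We then show that the power $2$ is optimal under the randomized Satisfiability Hypothesis, already with one buyer (Theorem 1). Together with the algorithms, this determines the exponent as $\epsilon^{-2+o(1)}$ in both settings. We also show that an EPTAS would solve quadratic systems over $\mathbb F_2$ in subexponential time (Theorem 2).

For public signaling with many buyers, we do not remove the logarithm. Instead, we show that setting a separate price for each buyer amplifies the gap in our reduction by $\sqrt{\log(1/\epsilon)}$. An exponent $O(\epsilon^{-2})$ would therefore solve gap 3-SAT faster than any algorithm we know of (Theorem 4).

Our lower bounds do not fix the exponent up to a constant factor. We also leave open whether $\mathsf{FPT}\ne\mathsf{W[1]}$ alone excludes an EPTAS.

**Related Works.** Emek et al. (2014) studied signaling in second-price auctions. Cheng et al. (2015) developed the sampling method behind the exponent $\epsilon^{-2}\log(1/\epsilon)$, and applied it to those auctions and to selling a single lottery. Bhaskar et al. (2016) related signaling to its dual separation problem. Our private LP follows Castiglioni et al. (2022) in correlating marginal schemes and in separating the dual by dynamic programming. We know of no later improvement of their bounds.

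The closest technique is that of Diakonikolas, Kane and Manurangsi (2020). They learn halfspaces with a margin by guessing the mistakes of an online learner, in the tradition of Littlestone (1988). Applied directly here, their bound again has exponent $\epsilon^{-2}\log(1/\epsilon)$. We keep the guessing, but we match the distribution of the guesses to that of a random discount. They also prove a lower bound with exponent quadratic in the inverse margin, using random signs and assuming Gap-ETH.

A hardness proof for signaling must decompose a known prior into good posteriors without knowing the witness. Rubinstein (2017) overcame this difficulty for zero-sum games with random shifts. We use secret sharing, as in the zero-knowledge proofs of Ishai et al. (2007).

Algorithms announced in October 2026 refute ETH, and hence Gap-ETH. They are reported to solve 3-SAT with $N$ clauses in time $2^{O(N/\sqrt{\log N})}$; see MIT Hardness Group (2026). Following that paper, we rely on the weaker hypothesis of Stearns and Hunt (1990).

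## 2 Preliminaries

### 2.1 Auctions, Signals and Offers

We use the model of Castiglioni et al. (2022). Buyers $1,\dots,n$ arrive in this order. A state $\theta\in\Theta$, with $|\Theta|=d\ge2$, is drawn from a known prior $\mu$ of full support. Buyer $i$ independently draws a valuation vector, or *type*, $v_i\in[0,1]^d$ from a distribution $\mathcal V_i$.

The seller commits to a pair $(\phi,f)$. The scheme $\phi$ maps each state to a distribution over finitely many signal profiles $(s_1,\dots,s_n)$. Buyer $i$ forms a posterior $\xi_i\in\Delta_\Theta$ from $s_i$ alone, and accepts the price $f_i(s_i)\in[0,1]$ exactly when $v_i^\top\xi_i\ge f_i(s_i)$. The scheme is *public* if all buyers always receive the same signal.

Fix a signal profile. Suppose that buyer $i$, if reached, accepts with probability $z_i$ and pays $r_i$ in expectation. Then the revenue is
$$R(z,r)=\sum_{i=1}^n r_i\prod_{i'<i}(1-z_{i'}).\tag{1}$$

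**Offers.** An *offer* is a lottery over prices and the option of skipping the buyer. Offers add no power to the seller. The outcome of the lottery can be appended to the signal without changing the posterior, and replacing a skip by the price $1$ never lowers revenue. Equation (1) also holds for independent offers. By skipping with a suitable probability, the seller can *thin* a sale probability to any smaller value.

### 2.2 Computational Problems

Let $OPT$ be the supremum of the expected revenue in the setting considered. An *$\epsilon$-approximation algorithm* is a randomized algorithm whose output has expected revenue at least $OPT-\epsilon$. With one buyer or public signals, the output is an explicit table. With private signals, it may be an efficient sampler. All data are rational, and running times omit factors polynomial in their bit length.

Our algorithms need only samples from the $\mathcal V_i$. Our lower bounds hold for explicitly given instances $I$, of size $|I|$.

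For the algorithms, we assume that $1/\epsilon$ is an integer and aim for error $O(\epsilon)$. Let $P=\{0,\epsilon,2\epsilon,\dots,1\}$. We may also assume that each $\mathcal V_i$ is uniform on a multiset $V_i$ of $m=\mathrm{poly}(n,d,1/\epsilon)$ types. Indeed, halfspaces have VC dimension at most $d+1$. So, with probability $1-\epsilon$, that many samples preserve every probability $\Pr[v_i^\top\xi\ge p]$ within $\epsilon/n$. At fixed prices, revenue is $1$-Lipschitz in each $z_i$, so the revenue of every pair changes by at most $\epsilon$.

## 3 Hardness of Signaling with a Single Buyer

The *randomized Satisfiability Hypothesis* (SH) states that, for every $\gamma>0$, no bounded-error algorithm decides CNF formulas of length $L$ in time $O(2^{L^{1-\gamma}})$.

**Theorem 1.** *Assume randomized SH, and let $\gamma\in(0,1)$ and $C\ge1$. No $\epsilon$-approximation algorithm, with $\epsilon$ part of the input, runs in time $2^{\epsilon^{-C}}|I|^{O(\epsilon^{-2+\gamma})}$, even with a single buyer.*

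The next result allows an arbitrary dependence on $\epsilon$ outside the exponent. We know of no algorithm as fast as its conclusion.

**Theorem 2.** *Suppose that the single-buyer problem has an $\epsilon$-approximation algorithm with running time $\Gamma(\epsilon)|I|^{O(1)}$, for some function $\Gamma$. Then, for every $\gamma>0$, solvability of quadratic systems in $N$ variables over $\mathbb F_2$ is decidable in randomized time $2^{\gamma N}$ times a polynomial in the input size.*

We start from *gap 3-SAT*. The input has $N$ clauses, each on three variables, and each variable occurs at most $B$ times. The task is to distinguish satisfiable formulas from those in which every assignment violates at least $\delta_0N$ clauses. For suitable constants $B$ and $\delta_0>0$, CNF formulas of length $L$ reduce to this problem in polynomial time with $N\le L\,\mathrm{polylog}\,L$ (Dinur 2007; Papadimitriou and Yannakakis 1991).

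All our reductions pass through the following object.

**Definition 1 (test system).** A *test system* consists of a prior $\mu$ on $\Theta$, a partition of $\Theta$ into $k/2$ left and $k/2$ right *blocks*, and a list of perfect matchings between the left and right blocks. Each edge $e$ of each matching carries a vector $\chi_e$ that is $\pm1$ on the two blocks of $e$ and $0$ elsewhere. A posterior is *balanced* if every block has mass $1/k$.

- The system is *solvable* if $\mu$ is a convex combination of balanced posteriors $\xi$ with $|\chi_e^\top\xi|=2/k$ for all $e$.
- It is *$\delta$-far* if, for every balanced $\xi$, the average of $(\chi_e^\top\xi)^2$ over the edges is at most $(1-\delta)4/k^2$.

**Lemma 1.** *Let $\delta=\delta_0/(176B)$, and let $k\le N$ be a multiple of $8$. In time $2^{O(N/k)}\mathrm{poly}(N)$, a gap 3-SAT formula can be turned into a test system with $k$ blocks. The system is solvable if the formula is satisfiable, and $\delta$-far otherwise.*

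We build valuations from two random vectors. Let $\mathcal M$ be a uniformly random matching from the list, and let $\sigma_e,\tau_b$ be independent uniform signs. Writing $\mathbf 1_b$ for the indicator of block $b$, set
$$X=\sum_{e\in\mathcal M}\sigma_e\chi_e\in\{\pm1\}^d,\qquad Y=\sum_b\tau_b\left(\mathbf 1_b-\tfrac1k\mathbf 1\right)\in[-2,2]^d.$$
Types built from $X$ reward a large variance of $X^\top\xi$. Types built from $Y$ penalize unbalanced posteriors. The next lemma compares the two effects.

**Lemma 2.** *For every posterior $\xi$ there is a balanced $\xi^\circ$ such that, for all $s\ge0$,*
$$\Pr\big[|X^\top(\xi-\xi^\circ)|>8s\big]\le8\,\Pi(s),\qquad\text{where }\Pi(s):=\Pr[Y^\top\xi<-4s].$$

**Lemma 3.** *Let $k\ge12/\delta$ and $A=\lceil\sqrt{12k/\delta}\,\rceil$. From a test system one can compute a single-buyer instance and a number $\rho$, in time polynomial in $2^k$ and the size of the system. If the system is $\delta$-far, then $OPT\le\rho$. If it is solvable, then $OPT\ge\rho+\delta/(256A)$.*

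## 4 A Common Search for Public and Private Signaling

A posterior is *$q$-uniform* if it is the empirical distribution of $q$ states. We write $\Xi^q$ for the set of these posteriors, so $|\Xi^q|\le d^q$. Such posteriors alone require $q=\Omega(\epsilon^{-2}\log(1/\epsilon))$.

**Proposition 1.** *For all large $q$ and all $d\ge2q$, there is a single-buyer instance in which every scheme whose posteriors have support size at most $q$ earns $OPT-\Omega(\sqrt{\log q/q})$ or less.*

We therefore search among dense posteriors, guided by the following notion.

**Definition 2 (target).** A *target* is a triple $(T,p,j)$, where $T$ is a multiset of types, $p\in P$, and $0\le j\le|T|$ is an integer. The *depth* $h_v(\xi)$ of $v\in T$ is the least integer $h\ge0$ with $v^\top\xi\ge p-(h+1)\epsilon$.

- A posterior $\xi$ *meets* the target if at least $j$ members of $T$ satisfy $v^\top\xi\ge p$.
- It *nearly meets* the target if $\sum_{v\in T}2^{-h_v(\xi)}\ge j$.

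The weight $2^{-h}$ is the probability that a type of depth $h$ accepts a geometrically distributed discount. This gives the next lemma.

**Lemma 4.** *Let $T\subseteq V_i$, and let $\xi$ nearly meet $(T,p,j)$. One can compute in polynomial time an offer that, under $\xi$, sells to buyer $i$ with probability exactly $j/m$ and has expected payment at least $(jp-2\epsilon|T|)/m$.*

Algorithm 1 uses the same weights to guess types that accept under an unknown good posterior. A deep type is unlikely to be guessed, but guessing it removes much entropy, and the two effects cancel. The small number $\eta>0$ is fixed in the proof.

> **Algorithm 1.** *Input:* a list of targets and $w\in\mathbb Q^d$.
> 1. Set $Q=\{\xi\in\Delta_\Theta:w^\top\xi\le-\eta\}$.
> 2. If $Q$ is empty, fail. Otherwise compute $\xi\in Q$ within $\ell_1$-distance $\epsilon$ of the maximum-entropy point of $Q$.
> 3. If $\xi$ nearly meets all targets, go to step 5. Otherwise let $(T,p,j)$ be the first target that it does not nearly meet.
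> 4. Among the $v\in T$ with $h_v(\xi)\ge1$, draw one with probability proportional to $2^{-h_v(\xi)}$. Intersect $Q$ with $\{\xi':v^\top\xi'\ge p\}$ and go to step 2.
> 5. Return a vertex minimizing $w^\top\xi'$ over the polytope of posteriors $\xi'$ at which no member of any target is deeper than at $\xi$.

**Lemma 5.** *Algorithm 1 runs in polynomial time. Any posterior $\xi$ that it returns nearly meets all targets, satisfies $w^\top\xi<0$, and has polynomial bit length independent of $w$. If some $\xi^*$ with $w^\top\xi^*<0$ meets all targets, then the algorithm returns a posterior with probability at least $d^{-2/\epsilon^2}$.*

Taking $w=-\mathbf 1$ and trying every $(p,j)$ also solves the single-lottery problem of Cheng et al. (2015), with $d$ items, in time $d^{O(\epsilon^{-2})}$.

For signaling, we combine Lemma 5 with the following standard form of the ellipsoid method (Grötschel, Lovász and Schrijver 1988, Chapter 6).

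**Fact 1.** *Suppose that a routine, given a point, either accepts it or returns a violated linear inequality of bit length at most $b$. With time and queries polynomial in $b$ and the dimension, one can either find an accepted point or collect an infeasible system of returned inequalities.*

## 5 Public Signaling

With few buyers, we enumerate one target per buyer and search for a posterior that serves all of them.

**Theorem 3.** *Public signaling has an $\epsilon$-approximation algorithm with running time $d^{O(n^2\epsilon^{-2})}$.*

With many buyers, a new effect appears. Suppose that each buyer has $J$ equally profitable prices, perturbed by independent copies of $X^\top\xi$. The seller picks the best price for each buyer separately. She thus gains the maximum of $J$ fluctuations, which is larger than a single fluctuation by a factor of order $\sqrt{\log J}$.

**Lemma 6.** *Fix a rational $\delta\in(0,1)$ and let $k$ be large. From a test system one can compute a public signaling instance and a number $\rho$, in time polynomial in $2^{k^{5/4}}$ and the size of the system. If the system is $\delta$-far, then $OPT\le\rho$. If it is solvable, then $OPT\ge\rho+\Omega(\sqrt{\log k/k})$.*

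**Theorem 4.** *Let $\gamma\in(0,1]$ and $C\ge1$. Suppose that public signaling has an $\epsilon$-approximation algorithm with running time $2^{\epsilon^{-C}}|I|^{O(\epsilon^{-2}\log^{1-\gamma}(1/\epsilon))}$. Then gap 3-SAT, for all constants $B$ and $\delta_0$, can be solved in randomized time $2^{O(N/\log^\gamma N)}$.*

For $\gamma>1/2$, this would beat the reported bound $2^{O(N/\sqrt{\log N})}$. In particular, unless gap 3-SAT can be solved in time $2^{O(N/\log N)}$, public signaling does not admit the running time that we now obtain for private signaling.

## 6 Private Signaling

Lemma 4 loses $2\epsilon|T|/m$ per buyer. With $T=V_i$, these losses could add up to $2n\epsilon$. We avoid this by using sets $T$ whose mass is at most twice the buyer's sale probability in an optimal scheme. Posteriors in $\Xi^q$ with $q=\epsilon^{-2}$ suffice to find such sets.

### 6.1 An LP over Labeled Posteriors

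Set $q=\epsilon^{-2}$. For $\zeta\in\Xi^q$, let $T_i(\zeta,M)$ consist of the $M$ members of $V_i$ with the largest $v^\top\zeta$, with ties broken by index.

A *label* is a triple $\ell=(j,p,M)$ with integers $0\le j\le M\le m$ and $p\in P$. It promises
$$z_\ell=j/m,\qquad r_\ell=\max\{jp-2\epsilon M,0\}/m.$$
Let $\mathcal A_{i,\ell}$ be the set of posteriors that meet $(T_i(\zeta,M),p,j)$ for some $\zeta\in\Xi^q$. Define $\mathcal B_{i,\ell}$ in the same way with "nearly meet".

For a profile $\boldsymbol\ell=(\ell_1,\dots,\ell_n)$, let $R(\boldsymbol\ell)$ be the value of (1) at the promised quantities. Set $\hat R_{n+1}=0$, and let $\hat R_i$ be $r_{\ell_i}+(1-z_{\ell_i})\hat R_{i+1}$ rounded down to a multiple of $\epsilon/n$. All these numbers lie in $[0,1]$, and $\hat R(\boldsymbol\ell):=\hat R_1$ lies in $[R(\boldsymbol\ell)-\epsilon,R(\boldsymbol\ell)]$.

Given finite sets $\mathcal X_{i,\ell}$ of posteriors, consider
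$$\begin{aligned}
\max_{y,\gamma\ge0}\ &\sum_{\theta,\boldsymbol\ell}y_{\theta,\boldsymbol\ell}\,\hat R(\boldsymbol\ell)\quad\text{s.t.}\\
&\sum_{\boldsymbol\ell}y_{\theta,\boldsymbol\ell}=\mu_\theta&&\forall\theta,\\
&\sum_{\boldsymbol\ell:\,\ell_i=\ell}y_{\theta,\boldsymbol\ell}=\sum_{\xi\in\mathcal X_{i,\ell}}\gamma_{i,\ell,\xi}\,\xi(\theta)&&\forall i,\ell,\theta.
\end{aligned}\tag{2}$$
Here $y$ is the joint law of the state and the labels. The variable $\gamma_{i,\ell,\xi}$ is the probability that buyer $i$ has label $\ell$ and posterior $\xi$.

**Lemma 7.** *If $\mathcal X_{i,\ell}\subseteq\mathcal B_{i,\ell}$ for all $i,\ell$, then any feasible solution of LP (2) yields a pair $(\phi,f)$ whose revenue is at least the value of the solution.*

The converse is our decomposition lemma. A sampled posterior $\zeta$ may leave some accepting types out of $T_i(\zeta,2j)$. It can leave out many of them only when $2j$ types have values close to the price or above it. In that case the lost sales can be replaced cheaply.

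**Lemma 8.** *For every pair $(\phi,f)$, there are finite sets $\mathcal X_{i,\ell}\subseteq\mathcal A_{i,\ell}$ for which LP (2) has value at least the revenue of $(\phi,f)$ minus $10\epsilon$.*

### 6.2 A Faster PTAS

The dual of LP (2) has variables $a\in\mathbb R^d$ and $w_{i,\ell}\in\mathbb R^d$. It minimizes $\mu^\top a$ subject to
$$a_\theta\ge\hat R(\boldsymbol\ell)+\sum_iw_{i,\ell_i}(\theta)\qquad\forall\theta,\boldsymbol\ell,\tag{3}$$
$$w_{i,\ell}^\top\xi\ge0\qquad\forall i,\ell,\ \forall\xi\in\mathcal X_{i,\ell}.\tag{4}$$
We separate (3) exactly by dynamic programming. For (4), Algorithm 1 finds a violation in $\mathcal B_{i,\ell}$ whenever there is one in $\mathcal A_{i,\ell}$. Lemmas 7 and 8 show that this is enough.

**Theorem 5.** *Private signaling has an $\epsilon$-approximation algorithm with running time $d^{O(\epsilon^{-2})}\mathrm{poly}(n)$.*

## A Proofs Omitted from Section 3

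### Proof of Lemma 1

**Construction.** Add clauses on fresh variables until their number $N'\le2N$ is divisible by $k/8$. Split the clauses into $k/8$ equal groups.

Work over $\mathbb F_2$. A clause $C$ is violated exactly when a product $F_C$ of three affine forms equals $1$. Replace each variable $x$ by a sum of four *shares*, $x^1+x^2+x^3+x^4$. Every monomial of $F_C$ then omits some superscript. Hence $F_C=\sum_{t=1}^4F_{C,t}$, where $F_{C,t}$ uses no share with superscript $t$.

Introduce *masks* $y_C^1,\dots,y_C^4$ and the equations
$$E(C,t):\qquad F_{C,t}=y_C^t+y_C^{t+1},$$
with superscripts taken modulo $4$. We call shares and masks *unknowns*. We regard $E(C,t)$ as containing eleven occurrences of unknowns: nine shares and two masks.

For each group and each $t$, create one left and one right block. The states of such a block are the satisfying assignments to the unknowns of the equations $E(C,t)$ with $C$ in the group. There are at most $2^{88N'/k}$ of them. The prior picks a uniform block and then a uniform state in it.

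Each occurrence has a left and a right *port*. A state assigns a bit to each port of its block. For each unknown, order its occurrences cyclically. Join the left port of each occurrence to the right ports of that occurrence and of the next one. Every port then has two edges, and the ports of each unknown form a connected graph.

On the blocks, this gives a regular bipartite multigraph with $88N'$ edges. By Kőnig's theorem it splits into perfect matchings. On each end block of $e$, let $\chi_e(\theta)=(-1)^u$, where $u$ is the bit that $\theta$ assigns to the port of $e$.

**Completeness.** Split a satisfying assignment into uniformly random shares. For each $C$ we have $\sum_tF_{C,t}=0$, so its four equations have exactly two solutions in the masks, and these are complementary. Choose one uniformly and independently for each $C$.

This selects one state in each block. The uniform posterior on these $k$ states is balanced and has $|\chi_e^\top\xi|=2/k$ for all $e$.

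Now consider a block with index $t$. Its shares omit the superscript $t$, so they are independent and uniform. Given all shares, its masks $y_C^t$ are independent and uniform, and the masks $y_C^{t+1}$ are determined by its equations. So the selected state is uniform in the block, and the posteriors average to $\mu$.

**Soundness.** Choose any state in each block. Call an unknown *bad* if its ports do not all carry the same bit. Each bad unknown has an edge whose two ports disagree.

Give the other unknowns their common values, give the bad ones arbitrary values, and sum the shares. If a clause has no bad unknown, then adding its four equations gives $F_C=0$. Each unknown belongs to at most $B$ clauses, so at least $\delta_0N/B$ unknowns are bad. Thus at least a $\delta$ fraction of the edges disagree.

Let $\xi$ be balanced, and draw a state independently from each block according to $\xi$. For an edge $e$, let $\alpha,\alpha'\in[-1,1]$ be the conditional means of $\chi_e$ on its two blocks. Then
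$$(\chi_e^\top\xi)^2=\frac{(\alpha+\alpha')^2}{k^2}\le\frac4{k^2}\cdot\frac{1+\alpha\alpha'}2=\frac4{k^2}\Pr[\text{the ports of }e\text{ agree}].$$
Averaging over the edges shows that the system is $\delta$-far. ∎

### Proof of Lemma 2

Let $\xi^\circ$ be balanced, with the same conditional distribution as $\xi$ in every block of positive mass. Put $x_b=\xi(b)-1/k$, so that $Y^\top\xi=\sum_b\tau_bx_b$.

Fix $\mathcal M$, and let $e(b)$ be its edge at block $b$. Then
$$X^\top(\xi-\xi^\circ)=\sum_b\sigma_{e(b)}\alpha_bx_b\qquad\text{with }|\alpha_b|\le1.$$
Split this sum into its left and right parts. Within each part the signs are independent.

The contraction principle (Ledoux and Talagrand 1991, Theorem 4.4) states that
$$\Pr\Big[\Big|\sum_b\tau_b\alpha_bx_b\Big|>u\Big]\le2\Pr\Big[\Big|\sum_b\tau_bx_b\Big|>u\Big]$$
whenever all $|\alpha_b|\le1$. By the symmetry of $Y$, each part therefore exceeds $4s$ in absolute value with probability at most $4\Pi(s)$. A union bound finishes the proof. ∎

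### Proof of Lemma 3

**Construction.** Put $\omega=A/k\le1$ and $\beta=\omega/64$. Let $U$ be independent of $X$, with values in $\{1/k,\dots,A/k\}$ and $\Pr[U\le a/k]=a^2/A^2$. Define
$$\psi(x)=\min\{\max\{x,0\}^2/\omega^2,\,1\}.$$
This function is nondecreasing and $(2/\omega)$-Lipschitz. Moreover $\Pr[U\le x]\le\psi(x)$, with equality when $kx$ is an integer.

The buyer's type is

- $\frac12\mathbf 1$ with probability $\frac78-\beta$;
- $\frac12\mathbf 1+\frac14Y$ with probability $\frac18$;
- $\frac12\mathbf 1+\frac14(X-U\mathbf 1)$ with probability $\beta$.

All entries lie in $[0,1]$. Set $\rho=\frac{1-\beta}2+\frac\beta2\cdot\frac{1-\delta}{k\omega^2}$.

**Completeness.** Decompose $\mu$ as in Definition 1 and always post the price $1/2$. For each posterior used, $Y^\top\xi=0$, and $Z=X^\top\xi$ is $2/k$ times a sum of $k/2$ independent signs. The revenue is therefore $\frac{1-\beta}2+\frac\beta2\mathbb E\psi(Z)$.

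We have $\mathbb EZ^2=2/k$ and $\mathbb EZ^4\le12/k^2$. Also $\min\{Z^2,\omega^2\}\ge Z^2-Z^4/\omega^2$ and $k\omega^2\ge12/\delta$. By the symmetry of $Z$,
$$\mathbb E\psi(Z)\ge\frac1{k\omega^2}\Big(1-\frac6{k\omega^2}\Big)\ge\frac{1-\delta/2}{k\omega^2}.$$
So the revenue exceeds $\rho$ by at least $\beta\delta/(4k\omega^2)=\delta/(256A)$.

**Soundness.** Fix any posterior $\xi$. A price above $1/2$ earns at most $1/8+\beta<\rho$. A price $1/2-s$ with $s\ge0$ sells with probability
$$z=1-\beta-\tfrac18\Pi(s)+\beta\Pr[U\le X^\top\xi+4s]\ \ge\ \tfrac34.$$
By Lemma 2 and the Lipschitz bound,
$$\Pr[U\le X^\top\xi+4s]\le\mathbb E\psi(X^\top\xi^\circ)+24s/\omega+8\Pi(s).$$
Hence the revenue $z/2-sz$ is at most
$$\frac{1-\beta}2+\frac\beta2\mathbb E\psi(X^\top\xi^\circ)+\Big(4\beta-\frac1{16}\Big)\Pi(s)+\Big(\frac{12\beta}\omega-\frac34\Big)s.$$
The last two terms are nonpositive. Since the system is $\delta$-far, $\mathbb E(X^\top\xi^\circ)^2\le(1-\delta)2/k$. By symmetry, $\mathbb E\psi(X^\top\xi^\circ)\le(1-\delta)/(k\omega^2)$. So no posterior earns more than $\rho$. ∎

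### Proof of Theorem 1

Apply Lemmas 1 and 3 with $k=\Theta(N^{1/(3C)})$. The instance has size $2^{O(N/k)}$ and gap $\Theta(k^{-1/2})$.

Run the assumed algorithm with $\epsilon$ equal to one tenth of the gap, and compute the revenue of its output exactly. For a satisfiable formula, Markov's inequality shows that this revenue exceeds $\rho$ with probability at least $9/10$. Otherwise it never exceeds $\rho$.

The total time is $2^{O(N^{1/6}+Nk^{-\gamma/2})}$, which is $2^{O(N^{1-\gamma'})}$ for some $\gamma'>0$. Since $N\le L\,\mathrm{polylog}\,L$, this contradicts randomized SH. ∎

### Proof of Theorem 2

Replace the system by $N+3$ random linear combinations of its equations. A solvable system stays solvable, and an unsolvable one stays unsolvable with probability at least $7/8$.

Fix a constant $K$ and put $\lambda=\lceil(N+3)/K\rceil$. After padding, the system reads $Q_h(x_1,\dots,x_K)=0$ for $h\in[K]$, where each $x_g$ and each $Q_h$ takes values in $\mathbb F_2^\lambda$.

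We adapt Lemma 1. Substitute $x_g=x_g^1+x_g^2+x_g^3$. Write $Q_h=\sum_cQ_{h,c}$, where $c=(g,g',t)$ ranges over $[K]^2\times[3]$ and $Q_{h,c}$ uses only the shares of $x_g$ and $x_{g'}$ with superscript other than $t$. Order the triples cyclically. Introduce masks in $\mathbb F_2^\lambda$ and the equations
$$Q_{h,c}=y_{h,c}+y_{h,c+1}.$$

Each of these $3K^3$ equations has six occurrences of vector unknowns, counted with repetition when $g=g'$. It gives one left and one right block, whose states are its at most $2^{6\lambda}$ solutions. Give each occurrence one port on each side for every linear functional on $\mathbb F_2^\lambda$. Join the ports as in Lemma 1, separately for each functional. The resulting multigraph is regular and has $36K^32^\lambda$ edges.

If the quadratic system is solvable, choose uniform shares of a solution. For each $h$, choose uniformly among the $2^\lambda$ solutions in the masks. As before, each block receives a uniform state, so the test system is solvable.

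Otherwise, under any choice of states, some unknown takes different values at two joined occurrences. Half of the functionals detect this, so at least $2^{\lambda-1}$ edges disagree. The last step of Lemma 1 shows that the test system is $\delta$-far with $\delta=1/(72K^3)$.

Take $144$ disjoint copies, with equal prior weights, so that $k=864K^3=12/\delta$. Both properties are preserved. Lemma 3 now gives an instance of size $O_K(2^{O(N/K)})$ whose gap depends only on $K$. The assumed algorithm decides it in time $O_K(2^{O(N/K)})$, as in Theorem 1. The constant in the exponent does not depend on $K$, so we may take $K$ large. ∎

## B Proofs Omitted from Section 4

### Proof of Proposition 1

Let $\mu$ be uniform, and let $\tau$ be uniform in $\{\pm1\}^d$. The type is $\frac12\mathbf 1$ with probability $3/4$, and $\frac12\mathbf 1+\frac14(\tau-(\tau^\top\mu)\mathbf 1)$ otherwise. Disclosing nothing earns $1/2$.

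Let $\xi$ have support size at most $q$, and put $x=\xi-\mu$. The second kind of type has value $\frac12+\frac14\tau^\top x$. Montgomery-Smith (1990) proved that, for an absolute constant $c$ and all $t>0$,
$$\Pr[\tau^\top x>K(x,t)/c]\ge e^{-ct^2}/c,\qquad K(x,t):=\inf_{x'+x''=x}\big(\|x'\|_1+t\|x''\|_2\big).$$
On the support of $\xi$, the vector $x$ has $\ell_1$-norm at least $1/2$. By Cauchy–Schwarz, $K(x,t)\ge t/(2\sqrt q)$ for $t\le\sqrt q$.

Take $t^2=(\ln q)/(4c)$. By symmetry, the buyer's value is below $1/2-s_0$ with probability $\Omega(q^{-1/4})$, where $s_0=\Theta(\sqrt{\log q/q})$. Compared with $1/2$, a price at most $1/2-s_0$ loses at least $s_0$. A price in $(1/2-s_0,1/2]$ loses $\Omega(q^{-1/4})$, and a higher price earns at most $1/4$. ∎

### Proof of Lemma 4

If $j=0$, skip the buyer. Otherwise draw an integer $H\ge0$ with $\Pr[H\ge h]=2^{-h}$, and consider the price $\max\{p-(H+1)\epsilon,0\}$. It is accepted by the $N(H)$ members of $T$ of depth at most $H$. We have
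$$\mathbb EN(H)=\sum_{v\in T}2^{-h_v(\xi)}\ge j.$$

Let $\beta=j/\mathbb EN(H)\le1$. Given $H$, thin the sale probability to $\beta N(H)/m$. The total sale probability is then $j/m$. Since $\mathbb E[H+1]=2$ and $N(H)\le|T|$, the expected payment is at least
$$\frac\beta m\,\mathbb E\big[N(H)(p-(H+1)\epsilon)\big]\ge\frac{jp-2\epsilon|T|}m.$$
All values $H\ge1/\epsilon$ give the same price and the same $N(H)$, so the lottery is finite. ∎

### Proof of Lemma 5

Let $\xi_Q$ be the maximum-entropy point of $Q$, and let $\mathrm{Ent}(Q)\in[0,\ln d]$ be its entropy. By Pinsker's inequality, entropy is $1$-strongly concave in the $\ell_1$-norm. Thus every $\xi'\in Q$ has entropy at most
$$\mathrm{Ent}(Q)-\tfrac12\|\xi'-\xi_Q\|_1^2.\tag{5}$$

**Running time.** Approximate $x\ln x$ on $[0,1]$ within $\epsilon^2/(4d)$ by a convex piecewise linear function with polynomially many rational pieces. An LP then finds $\xi\in Q$ with entropy at least $\mathrm{Ent}(Q)-\epsilon^2/2$. By (5), this implements step 2.

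In step 4 some type has positive depth, because $j\le|T|$. Once its constraint is added, its depth stays $0$. So each member of each target is drawn at most once.

The polytope in step 5 contains $\xi$ and is defined by inequalities $v^\top\xi'\ge p-(h_v(\xi)+1)\epsilon$. Its vertices nearly meet all targets, and their bit length does not depend on $w$. The returned vertex satisfies $w^\top\xi'\le w^\top\xi<0$.

**Success probability.** For each target, fix a set $G$ of $j$ members with $v^\top\xi^*\ge p$. We may take $\xi^*$ to be a vertex of the polytope that these inequalities cut from $\Delta_\Theta$. By Cramer's rule, $w^\top\xi^*\le-\eta$ for some $\eta=2^{-\mathrm{poly}}$ computable from the input size. This is the $\eta$ of step 1.

We claim that, whenever step 2 starts with $\xi^*\in Q$, the algorithm succeeds with probability at least $2^{-2\,\mathrm{Ent}(Q)/\epsilon^2}$. We use induction on the number of members not yet drawn. The claim is immediate if step 3 leads to step 5.

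Otherwise, let $(T,p,j)$ be the chosen target, and let $G^+=\{v\in G:h_v(\xi)\ge1\}$. The other $j-|G^+|$ members of $G$ have weight $1$. The total weight is below $j$, so
$$Z:=\sum_{v\in T:\,h_v(\xi)\ge1}2^{-h_v(\xi)}<|G^+|.$$

Suppose that we draw $v\in G^+$, of depth $h$, and obtain the polytope $Q'$. Then $\xi^*\in Q'$. For any two posteriors, $|v^\top(\xi'-\xi'')|\le\frac12\|\xi'-\xi''\|_1$. Since $v^\top\xi<p-h\epsilon$, we get
$$v^\top\xi_Q<p-h\epsilon+\epsilon/2\le p-h\epsilon/2.$$
On the other hand $v^\top\xi_{Q'}\ge p$, so $\|\xi_{Q'}-\xi_Q\|_1\ge h\epsilon$. By (5),
$$\mathrm{Ent}(Q')\le\mathrm{Ent}(Q)-h^2\epsilon^2/2\le\mathrm{Ent}(Q)-h\epsilon^2/2.$$

By induction, the success probability is at least
$$\sum_{v\in G^+}\frac{2^{-h_v(\xi)}}Z\cdot2^{-2\,\mathrm{Ent}(Q)/\epsilon^2+h_v(\xi)}=\frac{|G^+|}Z\,2^{-2\,\mathrm{Ent}(Q)/\epsilon^2}.$$
This proves the claim. The lemma follows from $\mathrm{Ent}(Q)\le\ln d$. ∎

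## C Proofs Omitted from Section 5

### Proof of Theorem 3

A *plan* $\pi$ is a list of targets $(V_i,p_i,j_i)$, one per buyer. Let $U(\pi)$ be the value of (1) at $z_i=j_i/m$ and $r_i=z_ip_i-2\epsilon$. By Lemma 4, a posterior that nearly meets all targets of $\pi$ can earn at least $U(\pi)$.

Conversely, consider a signal of any public scheme. Round its prices down to $P$, and let $j_i$ count the types accepting the original price. Its posterior meets the resulting plan $\pi$, and its revenue is at most $U(\pi)+3n\epsilon$.

For each $\rho\in P$, apply Fact 1 to points $a\in\mathbb R^d$ with the following routine.

1. Check $\mu^\top a\le\rho$.
2. For every plan $\pi$, run Algorithm 1 repeatedly with $w=a-U(\pi)\mathbf 1$. If it finds $\xi$, return the inequality $a^\top\xi\ge U(\pi)$.
3. If nothing was returned, accept.

With $d^{2/\epsilon^2}$ times polynomially many repetitions, the probability that any search misses a posterior meeting its targets and violating its inequality is at most $\epsilon$. Assume that this does not happen.

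If some $a$ is accepted, then every signal of every scheme has revenue at most $a^\top\xi+3n\epsilon$. Averaging gives $OPT\le\rho+3n\epsilon$. So, for $\rho<OPT-3n\epsilon$, we obtain an infeasible system.

The inequalities from step 2 alone are satisfied by $a=\mathbf 1$. LP duality therefore gives weights $\gamma\ge0$ on the returned pairs $(\pi,\xi)$ with
$$\sum\gamma_{\pi,\xi}\,\xi=\mu,\qquad\sum\gamma_{\pi,\xi}\,U(\pi)>\rho.$$
In state $\theta$, announce $(\pi,\xi)$ with probability $\gamma_{\pi,\xi}\xi(\theta)/\mu_\theta$, and make the offers of Lemma 4. This earns more than $\rho$.

Return the best scheme found over all $\rho$, or any scheme if none is found. The error is $O(n\epsilon)$, and there are $(m/\epsilon)^{O(n)}$ plans. Replacing $\epsilon$ by $\Theta(\epsilon/n)$ proves the theorem. ∎

### Proof of Lemma 6

**Construction.** Put $J=\lfloor k^{1/4}\rfloor$, $\kappa=\delta/128$ and $\Lambda=2\sqrt{(\ln J)/k}$.

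Create one buyer for every choice of a matching $\mathcal M$ and of $J$ sign vectors on its edges. Number these buyers $1,\dots,n$. Let $X_{i,0},\dots,X_{i,J-1}$ be the corresponding values of $X$ for buyer $i$. For uniform $i$, they are independent copies of $X$ conditional on $\mathcal M$.

Let $c_i=\kappa(n-i)/(4n)$ and $z_j=1-j/(2J)$. Buyer $i$ is *active* with probability $\kappa/n$, and has type $0$ otherwise. An active buyer draws an index in $\{0,\dots,J-1\}$ that is at least $j$ with probability $z_j$. Index $j$ gives the type
$$v_{i,j}=c_i\mathbf 1+\frac{2\cdot\mathbf 1+X_{i,j}}{8z_j}\in[0,1]^d.$$

One more buyer, the *guard*, arrives first. The guard has type $0$ with probability $1/2$, type $\frac12\mathbf 1$ with probability $3/8$, and type $\frac12\mathbf 1+\frac14Y$ with probability $1/8$.

Let $R_i(\xi)$ be the optimal revenue from buyers $i,\dots,n$ at posterior $\xi$. Backward induction gives $R_{n+1}=0$ and
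$$R_i=R_{i+1}+\frac\kappa nG_i(R_{i+1},\xi),\qquad G_i(c,\xi):=\max_{p\in(0,1]}(p-c)\Pr[v_i^\top\xi\ge p\mid\text{active}].\tag{6}$$
For $c\in[0,1]$, the function $G_i$ takes values in $[0,1]$, and it is nonincreasing and $1$-Lipschitz in $c$. In particular $R_1\le\kappa\le1/100$.

**Unbalanced posteriors do not help.** Fix $\xi$ and $s\ge0$. Let $b_i$ be the probability, over the index $j$, that $|X_{i,j}^\top(\xi-\xi^\circ)|>8s$. For the other indices, the values under $\xi$ and $\xi^\circ$ differ by at most $2s$. Lowering the price by $2s$ shows that
$$G_i(c,\xi)\le G_i(c,\xi^\circ)+2s+b_i.$$
(If the lowered price is at most $c$, then the left side is at most $2s$.)

The map $c\mapsto c+\frac\kappa nG_i(c,\xi^\circ)$ is nondecreasing and $1$-Lipschitz. By Lemma 2, the average of the $b_i$ is at most $8\Pi(s)$. Hence
$$R_1(\xi)\le R_1(\xi^\circ)+\kappa\big(2s+8\Pi(s)\big).$$

Offering the guard $1/2-s$, with $0\le s<1/2$, sells with probability $\frac12-\frac18\Pi(s)\ge\frac38$. The total revenue is then at most
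$$\frac14+\frac{R_1(\xi)}2-\frac{1/2-R_1(\xi)}8\,\Pi(s)-\frac{3s}8\ \le\ \frac14+\frac{R_1(\xi^\circ)}2.$$
Any other price for the guard gives at most $1/8+\kappa<1/4$. For balanced $\xi$, the price $1/2$ gives exactly $1/4+R_1(\xi)/2$. So it suffices to study $R_1$ on balanced posteriors.

**Balanced posteriors.** Put $x_{i,j}=X_{i,j}^\top\xi$ and $g_i=G_i(c_i,\xi)-1/4$. Expectations below are over uniform $i$.

Suppose that $|x_{i,j}|\le1/(4J)$ for all $j$. Since $z_j/z_{j+1}\ge1+1/(2J)$, the values $v_{i,j}^\top\xi$ increase strictly with $j$. The $j$-th value therefore sells with conditional probability $z_j$, and
$$g_i=\tfrac18\max_jx_{i,j}.$$

Given $\mathcal M$, each $x_{i,j}$ is a sum of independent signs whose squared coefficients add up to at most $2/k$. By Hoeffding's inequality, the supposition fails with probability at most $2Je^{-k/(64J^2)}=o(1/k)$.

The expected maximum of $J'$ such sums of variance at most $\sigma^2$ is at most $\sigma\sqrt{2\ln J'}$. Thus, for large $k$,
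$$\mathbb Eg_i=\tfrac18\mathbb E\max_jx_{i,j}+o(1/k),\qquad\mathbb E|g_i|\le\Lambda/4.$$

Let $\Delta_i=R_i-c_{i-1}$, so that $\Delta_{n+1}=0$. By (6),
$$\Big|\Delta_i-\Delta_{i+1}-\frac\kappa ng_i\Big|\le\frac\kappa n|\Delta_{i+1}|.$$
Summing gives $\max_i|\Delta_i|\le\kappa\Lambda/4+\kappa\max_i|\Delta_i|$, so $\max_i|\Delta_i|\le\kappa\Lambda/2$. Summing once more gives, for large $k$,
$$\Big|R_1(\xi)-\frac\kappa4-\frac\kappa8\,\mathbb E\max_jx_{i,j}\Big|\le\kappa^2\Lambda.\tag{7}$$

**Soundness.** Suppose that the system is $\delta$-far. Apply the bound on the expected maximum for each $\mathcal M$, and then Jensen's inequality. This gives
$$\mathbb E\max_jx_{i,j}\le\sqrt{2\ln J\cdot(1-\delta)2/k}\le(1-\delta/2)\Lambda.$$

**Completeness.** For the posteriors in Definition 1, the $x_{i,j}$ are independent, and each is $2/k$ times a sum of $k/2$ signs. By the Berry–Esseen theorem, each exceeds $(1-\delta/8)\Lambda$ with probability at least
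$$J^{-(1-\delta/8)^2-o(1)}-O(k^{-1/2}).$$
This bound times $J$ tends to infinity. So the maximum exceeds $(1-\delta/8)\Lambda$ with probability $1-o(1)$. Its negative part has expectation at most $\sqrt{2/k}=o(\Lambda)$. Hence $\mathbb E\max_jx_{i,j}\ge(1-\delta/4)\Lambda$ for large $k$.

By (7), the bounds on $R_1$ in the two cases differ by at least $\kappa\Lambda(\delta/32-2\kappa)=\kappa\delta\Lambda/64$. The bounds on total revenue differ by half of this. Take for $\rho$ a rational number in the lower half of that interval. ∎

### Proof of Theorem 4

Apply Lemmas 1 and 6 with $k=\Theta(N^{1/(3C)})$. The instance has size $2^{O(N/k)}$. Decide the formula as in Theorem 1, now with $\epsilon=\Theta(\sqrt{\log k/k})$. For this $\epsilon$, the exponent of $|I|$ is $O(k/\log^\gamma k)$. Since $\log k=\Theta(\log N)$, the total time is $2^{O(N/\log^\gamma N)}$. ∎

## D Proofs Omitted from Section 6

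### Proof of Lemma 7

In state $\theta$, draw $\boldsymbol\ell$ with probability $y_{\theta,\boldsymbol\ell}/\mu_\theta$. For each $i$, draw $\xi\in\mathcal X_{i,\ell_i}$ with probability proportional to $\gamma_{i,\ell_i,\xi}\,\xi(\theta)$, and send $(\ell_i,\xi)$ to buyer $i$.

By the constraints, state $\theta$ and signal $(\ell,\xi)$ occur together with probability $\gamma_{i,\ell,\xi}\,\xi(\theta)$. So this signal induces the posterior $\xi$.

Make independent offers as in Lemma 4, using a fixed target that $\xi$ nearly meets. The sale probabilities are exactly $z_{\ell_i}$, and the payments are at least $r_{\ell_i}$. By (1), the conditional revenue is at least $R(\boldsymbol\ell)\ge\hat R(\boldsymbol\ell)$. ∎

### Proof of Lemma 8

Fix a buyer $i$ and a signal $s_i$, with posterior $\xi^*$ and price $p^*$. Let $G$ be the set of accepting types, let $j=|G|$, and let $p$ be $p^*$ rounded down to $P$.

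We replace $s_i$ by a random pair $(\ell,\xi)$ with $\xi\in\mathcal A_{i,\ell}$ that induces the posterior $\xi$. For every state $\theta$ in the support of $\xi^*$, we will have
$$\mathbb E[z_\ell\mid\theta,s_i]=\frac jm,\qquad\mathbb E[r_\ell\mid\theta,s_i]\ge\frac jm(p^*-9\epsilon).\tag{8}$$

If $j=0$, keep $\xi^*$ and use the label $(0,0,0)$. If $2j>m$, keep $\xi^*$ and use $(j,p,m)$; then $r_\ell\ge j(p-4\epsilon)/m$. From now on, assume $0<2j\le m$.

**Choosing a set of types.** For $\zeta\in\Xi^q$, let $\pi(\zeta)$ be the $2j$-th largest value $v^\top\zeta$ among the members of $V_i$. Define
$$u(\zeta)=\max\{p-\pi(\zeta),0\},\qquad\nu(\zeta)=|G\setminus T_i(\zeta,2j)|/j.$$
Every $v\in G\setminus T_i(\zeta,2j)$ satisfies $v^\top\zeta\le\pi(\zeta)$ and $v^\top\xi^*\ge p$. Therefore
$$\nu(\zeta)u(\zeta)\le\frac1j\sum_{v\in G}|v^\top(\zeta-\xi^*)|.$$

Let $\zeta$ be the empirical distribution of $q$ independent draws from $\xi^*$, and put $\bar u=\mathbb Eu(\zeta)$. Each $v^\top\zeta$ has variance at most $1/(4q)$, so $\mathbb E[\nu u]\le\epsilon/2$.

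Changing one draw moves every value, and hence $u$, by at most $1/q$. The Efron–Stein inequality gives $\mathrm{Var}(u)\le1/(4q)$. Since $0\le\nu\le1$,
$$\bar u\,\mathbb E\nu\le\mathbb E[\nu u]+\mathbb E|u-\bar u|\le\epsilon.$$
So some $\zeta_0\in\Xi^q$ satisfies $\nu_0\bar u\le\epsilon$, where $\nu_0=\nu(\zeta_0)$.

**Replacing the signal.** Put $\lambda=\nu_0/(1+\nu_0)$, and toss a coin independent of the state.

- With probability $1-\lambda$, keep $\xi^*$ and use the label $((1-\nu_0)j,\,p,\,2j)$. The posterior $\xi^*$ meets the corresponding target with the set $T_i(\zeta_0,2j)$.
- With probability $\lambda$, let $\zeta$ be the empirical distribution of the true state and $q-1$ independent draws from $\xi^*$. Use the posterior $\zeta$ and the label $(2j,p',2j)$, where $p'$ is $p-u(\zeta)$ rounded down to $P$. Since $p'\le\pi(\zeta)$, the posterior $\zeta$ meets the corresponding target with the set $T_i(\zeta,2j)$.

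In the second case, the $q$ states are independent draws from $\xi^*$ conditional on $s_i$. By symmetry, the posterior given $\zeta$ is indeed $\zeta$.

The first part of (8) follows from $(1-\lambda)(1-\nu_0)+2\lambda=1$.

For the second part, fixing one draw changes the mean of $u$ by at most $1/q$. So the conditional mean of $u(\zeta)$ given $\theta$ is at most $\bar u+\epsilon^2$. Using $\lambda\le\min\{\nu_0,1/2\}$, we obtain
$$m\,\mathbb E[r_\ell\mid\theta,s_i]\ge jp-2\lambda j(\bar u+\epsilon^2+\epsilon)-4\epsilon j\ge j(p-8\epsilon)\ge j(p^*-9\epsilon).$$

**Combining the buyers.** Make these replacements independently across buyers, conditional on the state and the original signal profile. Let $z_i$ and $p_i^*$ be the original sale probabilities and prices for that profile. By independence and (8), the conditional mean of $R(\boldsymbol\ell)$ is at least
$$\sum_i(p_i^*-9\epsilon)\,z_i\prod_{i'<i}(1-z_{i'}).$$
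The item is sold at most once, so this is at least the original revenue minus $9\epsilon$.

Let $y$ be the joint law of $(\theta,\boldsymbol\ell)$, and let $\gamma$ give the law of each buyer's new pair. Each pair $(\ell,\xi)$ induces $\xi$ conditional on every $s_i$, and hence also unconditionally. So $(y,\gamma)$ is feasible for LP (2). Passing from $R$ to $\hat R$ loses at most $\epsilon$ more. ∎

### Proof of Theorem 5

For each $\rho\in P$, apply Fact 1 to points $(a,w)$ with the following routine.

1. Check $\mu^\top a\le\rho$.
2. For each $\theta$, check (3). For $i=n,\dots,1$ and each multiple $x\in[0,1]$ of $\epsilon/n$, compute the maximum of $\sum_{i'\ge i}w_{i',\ell_{i'}}(\theta)$ over the suffixes of labels with $\hat R_i=x$. Since $\hat R_i$ depends only on $\ell_i$ and $\hat R_{i+1}$, this is a polynomial-size dynamic program. It finds a violated inequality (3) if there is one.
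3. For each $i$, each label $\ell=(j,p,M)$ and each $\zeta\in\Xi^q$, run Algorithm 1 repeatedly on the target $(T_i(\zeta,M),p,j)$ and the vector $w_{i,\ell}$. If it finds $\xi$, then $\xi\in\mathcal B_{i,\ell}$. Record $\zeta$ and return the inequality $w_{i,\ell}^\top\xi\ge0$.
4. If nothing was returned, accept.

By Lemma 5, all returned inequalities have bit length bounded independently of the query, so Fact 1 applies. Use $d^{2/\epsilon^2}$ times polynomially many repetitions in step 3. Then, with probability at least $1-\epsilon$, every accepted point satisfies (4) for all $\xi\in\mathcal A_{i,\ell}$. Assume this event.

If a point is accepted, weak duality and Lemma 8 give $OPT\le\rho+10\epsilon$. So, for every $\rho<OPT-10\epsilon$, we obtain an infeasible system of polynomially many inequalities.

The returned inequalities of the forms (3) and (4) are satisfied by $a=\mathbf 1$ and $w=0$. The dual restricted to them is therefore feasible, with optimum greater than $\rho$. By strong duality, LP (2) restricted to the corresponding variables has value greater than $\rho$. We solve this polynomial-size LP and apply Lemma 7.

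Return the scheme with the best LP value over all $\rho$, or any scheme if none is found. Its revenue is at least $OPT-11\epsilon$. Including the failure event and the sampling of types, the expected error is $O(\epsilon)$.

The running time is $d^{q+2/\epsilon^2}\mathrm{poly}(n,d,1/\epsilon)=d^{O(\epsilon^{-2})}\mathrm{poly}(n)$. Dividing $\epsilon$ by a constant completes the proof. ∎
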